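\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hB}{\widehat B}
\newcommand{\Br}{\mathtt B}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathsf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\tf}{\widetilde f}
\newcommand{\te}{\widetilde e}
\newcommand{\de}{\mathfrak d}
\newcommand{\D}{\mathscr D}
\newcommand{\dd}{\mathcal D}
\newcommand{\cL}{\mathcal L}
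\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}

\title{Orbits and stabilizers of braid symmetries on bosonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hA$ be the bosonic extension of a quantum group of finite type. We solve the
orbit problem for the braid group action on $\hA$, and we prove that the stabilizer
of every element is an undistorted biautomatic subgroup with a finite classifying
space. The proofs rest on a quadratic lower bound for the R-matrix invariants of a
simple module over a quantum affine algebra. The same bound shows that the simple
modules with prescribed self-invariants form finitely many orbits under the braid
symmetries and duality.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra and let $\Br$ be its braid
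group. The \emph{bosonic extension} $\hA$ is generated by infinitely many copies
$\hA[k]$ $(k\in\Z)$ of the negative half of $U_q(\g)$. In simply-laced type it is
the quantum Grothendieck ring of a category of modules over the quantum affine
algebra (\cite{HL15}). Lusztig's symmetries are only partially defined on the
negative half, but they extend to an action of $\Br$ on $\hA$
(\cite{KKOP21,KKOP24B}). This action permutes the global basis (\cite{KKOP24B}).
The resulting permutations of the \emph{extended crystal} $\hB$ were introduced
in \cite{Park23}.

The purpose of this paper is to answer two questions about this action.
\emph{Can one decide whether two elements lie in the same orbit? Is the stabilizer
of an element finitely presented?} For the automorphism group of a free group these
are the problems solved by Whitehead \cite{Wh36} and McCool \cite{Mc75}. We have
not seen them stated in print for $\hA$, and we know of no earlier result on them
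for a general element.

The closest work concerns the $2$-Calabi--Yau categories of Dynkin type. There the
braid group acts faithfully (\cite{BT11}), and it acts transitively on spherical
objects up to shift (\cite{BDL,HW}). Hara and Wemyss \cite{HW} also bound the
least cohomological amplitude in an orbit by the degrees of the negative
self-extensions. For an object with negative self-extensions, a bound on the
amplitude gives no evident bound on the dimension. A bound of the latter kind is
what our two questions need.

\medskip
Write $\hA[m,n]$ for the subalgebra generated by the $\hA[k]$ with $m\le k\le n$.
Our results are the following.
\begin{enumerate}
\item Every $\Br$-orbit meets $\hA[m,n]$ in a finite set, and any two elements of
this set are joined by simple braid symmetries without leaving $\hA[m,n]$. Hence
the orbit problem is decidable (Theorem~\ref{thm:orbit}).
\item The stabilizer of any element of $\hA$ is undistorted and biautomatic. It
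has a computable finite classifying space of dimension at most the rank of $\g$
(Theorem~\ref{thm:stab}).
\item In simply-laced type, the simple modules $M$ with a prescribed sequence of
R-matrix invariants $\bigl(\de(M,\D^kM)\bigr)_{k\in\Z}$ form finitely many orbits
under $\Br$ and the duality $\D$ (Theorem~\ref{thm:modules}).
\end{enumerate}
We treat finite type only. The finiteness in (1) fails in every other type, and we
leave both questions open there (Remark~\ref{rem:infinite}).

\medskip
Let us explain the method. An element of $\hB$ is a sequence $\bb=(b_k)_{k\in\Z}$
of elements of the crystal $B(\infty)$, which we call its \emph{layers}. A simple
braid symmetry moves part of each layer into an adjacent one. By following the
highest and lowest layers we show that the braids which keep an element inside
$\hA[m,n]$ form a convex sublattice of $\Br$. This plays the role of the super
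summit set in the conjugacy problem (\cite{EM94}). The stabilizer acts freely on
the sublattice, and it remains to show that the quotient is finite.

For this we pass to the simple module $M$ labelled by $\bb$. The number
$h(M)=\sum_k\de(M,\D^kM)$ does not depend on the labelling. We prove that
\[
h(M)\ge c_w\,|\bb|^2 ,
\]
where $|\bb|$ is the total height of the layers and $c_w>0$ depends only on $\g$
and on the number $w$ of layers (Theorem~\ref{thm:quadratic}). The highest layer
is removed by a bounded number of reflections, as in \cite{BT11,HW}. In our
situation these reflections push material out at the bottom. The new point is that
this material is negligible when $h(M)$ is small compared with $|\bb|^2$, so it
can be discarded.

\medskip
Section 1 fixes notation and recalls the braid symmetries. Section 2 studies the
extreme layers and proves the convexity. Section 3 proves the quadratic bound.
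Section 4 deduces the three results above.

\begin{convention}
For a statement $\mathtt P$, the number $\delta(\mathtt P)$ is $1$ if $\mathtt P$
holds and $0$ otherwise. We write $N$ for the number of positive roots of $\g$ and
$\kappa$ for the sum of their heights.
\end{convention}

\section{Preliminaries}

\subsection{Braid groups}
Let $\{\alpha_i\}_{i\in I}$ be the simple roots and $(c_{i,j})$ the Cartan matrix
of $\g$. Let $r_i$ $(i\in I)$ be the standard generators of $\Br$, let $\Br^+$ be
the monoid they generate, and let $\ell\colon\Br\to\Z$ be the homomorphism with
$\ell(r_i)=1$. For $J\subset I$, let $\Delta_J\in\Br^+$ be the lift of the longest
element of the corresponding parabolic subgroup of the Weyl group.

We write $g\le g'$ if $g^{-1}g'\in\Br^+$. This order makes $\Br$ a lattice
(\cite{BS72,Del72}), in which
\begin{equation}\label{eq:meet}
\bigwedge_{i\in J}gr_i^{-1}=g\Delta_J^{-1}\qquad(\emptyset\ne J\subset I).
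\end{equation}
A \emph{convex sublattice} is a subset which is closed under $\wedge$ and $\vee$
and contains the interval $[g,g']$ whenever it contains $g$ and $g'$.

\subsection{Crystals}
Let $B(\infty)$ be the crystal of the negative half of $U_q(\g)$, with highest
element $\one$. We use the usual notation $\te_i,\tf_i,\ep_i$ and
$\te_i^*,\tf_i^*,\ep_i^*$ (\cite{K95}). Let $|b|$ be the height of $-\wt(b)$.

The Saito reflection $\mathscr S_i$ is a bijection from $\{b\mid\ep_i(b)=0\}$ to
$\{b\mid\ep^*_i(b)=0\}$ which acts on weights by $s_i$ (\cite{Saito94}). For
$b\in B(\infty)$ set
\[
\Sigma_i(b)=\mathscr S_i\bigl(\te_i^{\,\ep_i(b)}b\bigr),\qquad
\Sigma_i^*(b)=\mathscr S_i^{-1}\bigl(\te_i^{\,*\,\ep^*_i(b)}b\bigr).
\]
In particular $\ep_i(\Sigma_i^*b)=0$.

\begin{lemma}\label{lem:height}
We have $|b|\le\kappa\max_{i\in I}\ep_i(b)$ for every $b\in B(\infty)$.
\end{lemma}

\begin{proof}
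Set $e=\max_i\ep_i(b)$, and let $\rho$ be the half sum of the positive roots. The
image of the highest weight crystal $B(e\rho)$ in $B(\infty)$ consists of the
elements with $\ep_i^*\le e$ for all $i$ (\cite{K95}). Hence it contains $b^*$,
and $|b|=|b^*|$ is at most the height of $2e\rho$.
\end{proof}

\subsection{Braid symmetries}
The \emph{extended crystal} $\hB$ is the set of sequences $\bb=(b_k)_{k\in\Z}$ in
$B(\infty)$ with $b_k=\one$ for almost all $k$ (\cite{KP22}). We call $b_k$ the
$k$-th layer and set $|\bb|=\sum_k|b_k|$. Let $\hB[m,n]$ be the set of $\bb$ with
$b_k=\one$ unless $m\le k\le n$, and define $\hB_{\le n}$ similarly. The
\emph{width} of $\bb$ is the least $w\ge0$ such that $\bb\in\hB[n-w+1,n]$ for some
$n$. The shift $\overline\dd$ is defined by $(\overline\dd\bb)_k=b_{k-1}$.

The algebra $\hA$ over $\mathbb Q(q^{1/2})$ has generators $f_{i,k}$
$(i\in I,\ k\in\Z)$, and $\hA[m,n]$ is generated by those with $m\le k\le n$. We
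define $\hA_{\le n}$ and $\hA_{\ge m}$ similarly. We need only the following facts.

\begin{theorem}[{\cite{KKOP24G} and \cite[\S 2--\S 3]{KKOP24B}}]\label{thm:known}
\hfill
\begin{enumerate}[{\rm(i)}]
\item The algebra $\hA$ has a basis $\{\mathrm G(\bb)\}_{\bb\in\hB}$. The subalgebra
$\hA[m,n]$ is spanned by the $\mathrm G(\bb)$ with $\bb\in\hB[m,n]$, where $m$ and
$n$ may be infinite.
\item The group $\Br$ acts on $\hA$ by algebra automorphisms, and it acts on $\hB$.
We have $g\,\mathrm G(\bb)=\mathrm G(g\bb)$ and
\begin{equation}\label{eq:action}
(r_i\bb)_k=\tf_i^{\,*\,\ep_i(b_{k-1})}\Sigma_i(b_k),\qquad
(r_i^{-1}\bb)_k=\tf_i^{\,\ep_i^*(b_{k+1})}\Sigma_i^*(b_k).
\end{equation}
\item The anti-involution $\star\colon f_{i,k}\mapsto f_{i,-k}$ satisfies
$\star\circ r_i\circ\star=r_i^{-1}$.
\item Let $i\ne j$, and write $\Delta_{\{i,j\}}=r_jv=vr_{j'}$ with $v\in\Br^+$ and
$j'\in\{i,j\}$. Then $v(f_{j',k})=f_{j,k}$.
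\end{enumerate}
\end{theorem}

If the only non-trivial layer of $\bb$ is $b_k=\tf_i^{\,e}\one$, then
$\mathrm G(\bb)$ is a scalar multiple of $f_{i,k}^{\,e}$.

\section{Extreme layers and convexity}

In this section we follow the highest and lowest layers along a braid.

\subsection{Descent sequences}

\begin{lemma}\label{lem:layer}
Let $\bb\in\hB[m,n]$ and $i\in I$.
\begin{enumerate}[{\rm(i)}]
\item We have $r_i\bb\in\hB[m,n+1]$ and $(r_i\bb)_{n+1}=\tf_i^{\,\ep_i(b_n)}\one$.
\item We have $r_i^{-1}\bb\in\hB[m-1,n]$, with
$(r_i^{-1}\bb)_n=\Sigma_i^*(b_n)$ and
$(r_i^{-1}\bb)_{m-1}=\tf_i^{\,\ep_i^*(b_m)}\one$.
\item For $j\ne i$, the operators $r_i^{\pm1}$ do not change the coefficient of
$\alpha_j$ in the weight of any layer.
\item If $\g$ is simply-laced, then $|\bb|/2\le|r_i^{\pm1}\bb|\le2|\bb|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three assertions are read off from \eqref{eq:action}. In simply-laced
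type, $s_i$ at most doubles the height of a non-negative combination of simple
roots. Hence $|\Sigma_i(b_k)|\le2\bigl(|b_k|-\ep_i(b_k)\bigr)$, and
\eqref{eq:action} gives $|r_i\bb|\le2|\bb|$. The same argument applies to
$r_i^{-1}$, and the lower bounds follow.
\end{proof}

By (ii), the operators $\Sigma_i^*$ on $B(\infty)$ satisfy the braid relations.

\begin{definition}
A sequence $(i_1,\ldots,i_t)$ in $I$ is a \emph{descent sequence} of
$b\in B(\infty)$ if
$\ep_{i_k}\bigl(\Sigma^*_{i_{k-1}}\cdots\Sigma^*_{i_1}b\bigr)>0$ for $1\le k\le t$.
\end{definition}

\begin{lemma}\label{lem:descent}
A descent sequence has length at most $N$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $s_{i_1}\cdots s_{i_k}$ is reduced. If it is not,
then the reduced word $s_{i_1}\cdots s_{i_{k-1}}$ is related by braid moves to a
word ending with $s_{i_k}$. Hence $\Sigma^*_{i_{k-1}}\cdots\Sigma^*_{i_1}b$ lies in
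the image of $\Sigma^*_{i_k}$, on which $\ep_{i_k}$ vanishes. This is a
contradiction.
\end{proof}

\subsection{Convexity}

\begin{lemma}\label{lem:ranktwo}
Let $i\ne j$. If $r_i\bb$ and $r_j\bb$ lie in $\hB_{\le n}$, then so does
$\Delta_{\{i,j\}}\bb$.
\end{lemma}

\begin{proof}
Set $\bc=\Delta_{\{i,j\}}\bb$, and suppose that its highest non-trivial layer is
$c_p$ with $p>n$. We have $\bb\in\hB_{\le n}$ by Lemma~\ref{lem:layer}(ii), so
$\wt(c_p)\in\Z\alpha_i+\Z\alpha_j$ by Lemma~\ref{lem:layer}(iii). After exchanging
$i$ and $j$ if necessary, we may therefore assume that $e=\ep_j(c_p)>0$.

Take $v$ and $j'$ as in Theorem~\ref{thm:known}(iv). Then
$v^{-1}\bc=r_{j'}\bb\in\hB_{\le n}$, and hence
\begin{equation}\label{eq:contr}
v^{-1}r_j\bc=r_{j'}v^{-1}\bc\in\hB_{\le n+1}\subset\hB_{\le p}.
\end{equation}
On the other hand, $r_j\bc$ lies in $\hB_{\le p+1}$ and has $(p+1)$-th layer
$\tf_j^{\,e}\one$. By Lemma~\ref{lem:layer}(ii), the $(p+1)$-th layer of
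$v^{-1}r_j\bc$ depends only on this layer. By Theorem~\ref{thm:known}(iv) it equals
$\tf_{j'}^{\,e}\one\ne\one$, which contradicts \eqref{eq:contr}.
\end{proof}

\begin{proposition}\label{prop:convex}
For any $x\in\hA$ and $m\le n$, the set
\[
\mathcal W=\{g\in\Br\mid g^{-1}x\in\hA[m,n]\}
\]
is a convex sublattice of $\Br$.
\end{proposition}

\begin{proof}
Set $U=\{g\mid g^{-1}x\in\hA_{\le n}\}$. Since $\Br$ permutes the basis
$\{\mathrm G(\bb)\}$, we have $g\in U$ if and only if $g^{-1}\bb\in\hB_{\le n}$ for
every $\bb$ occurring in $x$. Hence $U$ is closed upwards by
Lemma~\ref{lem:layer}(ii). By Lemma~\ref{lem:ranktwo} and \eqref{eq:meet},
\begin{equation}\label{eq:local}
er_i^{-1},\,er_j^{-1}\in U\ \Longrightarrow\ er_i^{-1}\wedge er_j^{-1}\in U
\qquad(e\in\Br).
\end{equation}

Let us show that $g\wedge g'\in U$ for $g,g'\in U$. Choose $e\ge g,g'$ and argue by
induction on $\ell(e)-\ell(g\wedge g')$. If $e=g$ or $e=g'$, there is nothing to
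prove. Otherwise $g\le er_i^{-1}$ and $g'\le er_j^{-1}$ for some $i,j$. By
\eqref{eq:local}, the element $f=er_i^{-1}\wedge er_j^{-1}$ lies in $U$, and
$f\ge g\wedge g'$. The induction hypothesis for $g,f\le er_i^{-1}$ gives
$g\wedge f\in U$. The induction hypothesis for $g\wedge f,\,g'\le er_j^{-1}$ then
gives $g\wedge g'=(g\wedge f)\wedge g'\in U$.

The automorphism $r_i\mapsto r_i^{-1}$ of $\Br$ reverses the order. Hence, by
Theorem~\ref{thm:known}(iii), the set $V=\{g\mid g^{-1}x\in\hA_{\ge m}\}$ is closed
downwards and closed under $\vee$. It follows that $\mathcal W=U\cap V$ is convex
and closed under both operations.
\end{proof}

\section{A quadratic bound for R-matrix invariants}

Throughout this section $\g$ is simply-laced.

\subsection{Simple modules and their labels}
Let $\mathscr C$ be the Hernandez--Leclerc category of the untwisted quantum affine
algebra attached to $\g$. It is a rigid monoidal category. Its duality $\D$ is
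normalized so that
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(P\otimes X,Y)&\simeq\Hom(X,\D P\otimes Y),\\
\Hom(X\otimes P,Y)&\simeq\Hom(X,Y\otimes\D^{-1}P).
\end{aligned}
\end{equation}
For simple modules $M$ and $M'$, the invariant $\de(M,M')\in\Z_{\ge0}$ is defined
from the normalized R-matrices. A simple module $L$ is \emph{real} if $L\otimes L$
is simple, and then all its tensor powers are simple.

\begin{proposition}[{\cite{KKOP20}}]\label{prop:d}
Let $M,M',M_1,\ldots,M_t$ be simple modules.
\begin{enumerate}[{\rm(i)}]
\item We have $\de(M,M')=\de(M',M)=\de(\D M,\D M')$.
\item If $M$ is a subquotient of $M_1\otimes\cdots\otimes M_t$, then
$\de(M,M')\le\sum_s\de(M_s,M')$.
\item If $L$ is real, then $\de(L^{\otimes p},M')=p\,\de(L,M')$.
\end{enumerate}
\end{proposition}

We use the \emph{complete duality data} of \cite{KKOP24P}. Such data exist. Each of
them is a family $\dd=\{L_i\}_{i\in I}$ of real simple modules satisfying, among
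other conditions,
\begin{equation}\label{eq:datum}
\de(L_i,\D^kL_i)=\delta(k=\pm1),\qquad
\de(L_i,\D^kL_j)=-c_{i,j}\,\delta(k=0)\quad(i\ne j).
\end{equation}

\begin{proposition}[{\cite{KKOP24P,KP22,Park23}}]\label{prop:label}
Let $\dd=\{L_i\}_{i\in I}$ be a complete duality datum.
\begin{enumerate}[{\rm(i)}]
\item There are simple modules $L(b)$ $(b\in B(\infty))$ with the following
properties. The module $L(\one)$ is trivial, $L(\tf_ib)$ is the head of
$L_i\otimes L(b)$, and $L(\tf_i^*b)$ is the head of $L(b)\otimes L_i$.
\item For $\bb\in\hB$, the module
$\cdots\otimes\D L(b_1)\otimes L(b_0)\otimes\D^{-1}L(b_{-1})\otimes\cdots$ has a
simple head $\cL_\dd(\bb)$. The map $\cL_\dd$ is a bijection from $\hB$ to the
isomorphism classes of simple modules of $\mathscr C$, and
$\D\cL_\dd(\bb)\simeq\cL_\dd(\overline\dd\bb)$.
\item For $i\in I$, there are complete duality data $\mathscr S_i^{\pm1}\dd$ such
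that $\cL_{\mathscr S_i^{\pm1}\dd}(\bb)\simeq\cL_\dd(r_i^{\pm1}\bb)$ for all $\bb$.
\end{enumerate}
\end{proposition}

By (iii), for each $g\in\Br$ there is a complete duality datum $\dd'$ with
\begin{equation}\label{eq:relabel}
\cL_\dd(\bb)\simeq\cL_{\dd'}(g\bb)\qquad\text{for all }\bb\in\hB .
\end{equation}
Thus the elements of an orbit are labels of one and the same module.

\subsection{Three inequalities}
For simple modules $M$ and $M'$, set
\[
h(M,M')=\sum_{k\in\Z}\de(M,\D^kM'),\qquad h(M)=h(M,M).
\]
The function $h(\,,\,)$ is symmetric, is invariant under $\D$ in each variable, and
satisfies the inequality in Proposition~\ref{prop:d}(ii).

Fix $\dd$ and write $\cL=\cL_\dd$. A \emph{word} of length $u$ with degrees in
$K\subset\Z$ is a tensor product of $u$ modules of the form $\D^kL_j$ with
$k\in K$. If $P$ is such a word, then $\D^{\pm1}P$ is a word of length $u$ with
degrees in $K\pm1$. By Proposition~\ref{prop:label}, the module $\cL(\bb)$ with
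$\bb\in\hB[m,n]$ is a quotient of a word of length $|\bb|$ with degrees in $[m,n]$.

Proposition~\ref{prop:d}(ii) and \eqref{eq:datum} now give the first inequality,
\begin{equation}\label{eq:upper}
h\bigl(\cL(\bb),\cL(\bb')\bigr)\le2\,|\bb|\,|\bb'| .
\end{equation}
For the same reason, for simple modules $M$ and $M'$,
\begin{equation}\label{eq:far}
\parbox{0.8\textwidth}{$\de(M,M')=0$ if $M$ and $M'$ are subquotients of words with
degrees at most $k$ and at least $k+2$, respectively.}
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $\bb\in\hB[m,n]$. Let $\bb'$ be obtained from $\bb$ by replacing either $b_n$ or
$b_m$ with $\one$, and set $u=|\bb|-|\bb'|$. Then
\[
h(\cL(\bb'))\le h(\cL(\bb))+4u\,|\bb| .
\]
\end{lemma}

\begin{proof}
Set $M=\cL(\bb)$ and $M'=\cL(\bb')$. By Proposition~\ref{prop:label}, the module $M$
is a quotient of $P\otimes M'$ or of $M'\otimes P$, for a word $P$ of length $u$. By
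\eqref{eq:adj}, the simple module $M'$ embeds in $\D P\otimes M$ or in
$M\otimes\D^{-1}P$. Hence Proposition~\ref{prop:d}(ii) and \eqref{eq:upper} give
\[
h(M',\cL(\bc))\le h(M,\cL(\bc))+2u\,|\bc|\qquad\text{for any }\bc\in\hB .
\]
Taking $\bc=\bb'$ and then $\bc=\bb$, we get
$h(M')\le h(M)+2u|\bb|+2u|\bb'|$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $w\ge1$, $\bb\in\hB[1-w,0]$ and $M=\cL(\bb)$. For every $i\in I$, we have
\[
\ep_i(b_0)\,\ep_i^*(b_{1-w})\le\de(M,\D^wM).
\]
\end{lemma}

\begin{proof}
Set $p=\ep_i(b_0)$, $u=\ep_i^*(b_{1-w})$ and $Y=\D^wM\simeq\cL(\overline\dd^{\,w}\bb)$.
By Proposition~\ref{prop:label}, there are surjections
\[
L_i^{\otimes p}\otimes P\twoheadrightarrow M,\qquad
Q\otimes(\D L_i)^{\otimes u}\twoheadrightarrow Y,
\]
where $P$ is a word with degrees at most $0$ and $Q$ is a word with degrees at least
$1$. The modules $L_i^{\otimes p}$ and $(\D L_i)^{\otimes u}$ are simple, so
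\eqref{eq:adj} gives embeddings
\[
L_i^{\otimes p}\hookrightarrow M\otimes\D^{-1}P,\qquad
(\D L_i)^{\otimes u}\hookrightarrow\D Q\otimes Y .
\]
By \eqref{eq:far}, each factor $F$ of $\D^{-1}P$ has $\de(F,Y)=0$, and each factor
$F$ of $\D Q$ has $\de(L_i^{\otimes p},F)=0$. Therefore
Proposition~\ref{prop:d} and \eqref{eq:datum} yield
\[
pu=\de\bigl(L_i^{\otimes p},(\D L_i)^{\otimes u}\bigr)
\le\de(L_i^{\otimes p},Y)\le\de(M,Y).\qedhere
\]
\end{proof}

\subsection{The lower bound}
Define positive numbers $c_w\le1$ by
\[
c_0=1,\qquad c_w=\Bigl(\frac{c_{w-1}}{5000\,\kappa}\Bigr)^{N+1}.
\]
We make no attempt to optimize them.

\begin{theorem}\label{thm:quadratic}
For every complete duality datum $\dd$ and every $\bb\in\hB$ of width at most $w$,
we have
\[
h(\cL_\dd(\bb))\ge c_w\,|\bb|^2 .
\]
\end{theorem}

\begin{proof}
We argue by induction on $w$. The case $w=0$ is trivial. Let $w\ge1$, and set
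$c=c_{w-1}$ and $K=5000\kappa/c$. After a shift we may assume that
$\bb\in\hB[1-w,0]$ and $|\bb|>0$. For such a pair $(\dd,\bb)$, put
\[
\mu(\dd,\bb)=h(\cL_\dd(\bb))/|\bb|^2 .
\]
We shall prove the following claim.
\begin{equation}\label{eq:claim}
\parbox{0.82\textwidth}{If $\mu(\dd,\bb)<1/K$, then there are $i\in I$ and another
such pair $(\dd',\bb')$ with $\ep_i(b_0)>0$, \ $b'_0=\Sigma_i^*(b_0)$ and
$\mu(\dd',\bb')\le K\mu(\dd,\bb)$.}
\end{equation}
Write $\mu=\mu(\dd,\bb)$, $s=|\bb|$ and $h=\mu s^2$.

\smallskip\noindent
(A) We first show that $|b_0|>cs/32$. Suppose not, and let $\bc$ be obtained from
$\bb$ by replacing $b_0$ with $\one$. Then $\bc$ has width at most $w-1$, and
$|\bc|\ge s/2$. The induction hypothesis and Lemma~\ref{lem:trunc} give
\[
cs^2/4\le h(\cL_\dd(\bc))\le h+cs^2/8 .
\]
Hence $\mu\ge c/8>1/K$, which is a contradiction.

\smallskip\noindent
(B) By (A) and Lemma~\ref{lem:height}, there is $i\in I$ with
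$\ep_i(b_0)>cs/(32\kappa)$. Set $u=\ep_i^*(b_{1-w})$. By Lemma~\ref{lem:product}
and $\mu<1/K$, we have
\begin{equation}\label{eq:u}
u\le\frac{h}{\ep_i(b_0)}\le\frac{32\kappa}{c}\,\mu s\le\frac s4 .
\end{equation}

\smallskip\noindent
(C) Set $\dd'=\mathscr S_i\dd$ and $\bc=r_i^{-1}\bb$, so that
$\cL_{\dd'}(\bc)\simeq\cL_\dd(\bb)$. By Lemma~\ref{lem:layer}, we have
\[
\bc\in\hB[-w,0],\qquad c_0=\Sigma_i^*(b_0),\qquad|c_{-w}|=u,\qquad
s/2\le|\bc|\le2s,
\]
where $c_0$ and $c_{-w}$ denote layers of $\bc$. Let $\bb'$ be obtained from $\bc$
by replacing the layer $c_{-w}$ with $\one$. Then $\bb'\in\hB[1-w,0]$ and
$b'_0=\Sigma_i^*(b_0)$, and $|\bb'|\ge s/4$ by \eqref{eq:u}. Lemma~\ref{lem:trunc}
and \eqref{eq:u} give
\[
h(\cL_{\dd'}(\bb'))\le h+8us\le\Bigl(1+\frac{256\kappa}{c}\Bigr)h
\le\frac{257\kappa}{c}\,h .
\]
Hence $\mu(\dd',\bb')\le16\cdot257\,\kappa\mu/c\le K\mu$. This proves
\eqref{eq:claim}.

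\smallskip
Now suppose that $\mu(\dd,\bb)<K^{-N-1}=c_w$. Then \eqref{eq:claim} can be applied
$N+1$ times in succession. This produces a descent sequence of $b_0$ of length
$N+1$, contradicting Lemma~\ref{lem:descent}.
\end{proof}

\section{Applications}

We return to an arbitrary finite type.

\subsection{Orbits}

\begin{proposition}\label{prop:size}
For each $w$, there is a constant $C$ depending only on $\g$ and $w$ such that
$|g\bb|\le C\,|\bb|$ whenever $g\in\Br$, $\bb\in\hB$ and $g\bb$ has width at
most $w$.
\end{proposition}

\begin{proof}
Assume first that $\g$ is simply-laced, and set $M=\cL_\dd(\bb)$. By
\eqref{eq:relabel}, Theorem~\ref{thm:quadratic} and \eqref{eq:upper}, we have
$c_w|g\bb|^2\le h(M)\le2|\bb|^2$.

In general, $I$ is the set of orbits of an automorphism of a simply-laced Dynkin
diagram, and each orbit consists of at most three mutually orthogonal vertices. The
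crystal $B(\infty)$ is identified with the fixed points in the simply-laced crystal,
in such a way that $\tf_i$ and $\tf_i^*$ become the products of the corresponding
operators over the orbit $i$ (\cite{K96}). The resulting embedding of extended
crystals carries $r_i$ to the product of the $r_j$ over the orbit $i$
(\cite{Park23}). It preserves the width and multiplies $|\bb|$ by a factor between
$1$ and $3$. Hence the assertion follows from the simply-laced case.
\end{proof}

For $m\le n$, let $\Gamma[m,n]$ be the graph with vertex set $\hA[m,n]$ which has an
edge from $y$ to $r_iy$ whenever both lie in $\hA[m,n]$.

\begin{theorem}\label{thm:orbit}
Let $x\in\hA[m,n]$. Then $\Br x\cap\hA[m,n]$ is finite, and it is the connected
component of $x$ in $\Gamma[m,n]$. In particular, there is an algorithm which
decides whether two given elements of $\hA$ lie in the same orbit, and which finds a
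braid carrying one to the other when they do.
\end{theorem}

\begin{proof}
Write $x=\sum_{\bb\in F}a_\bb\mathrm G(\bb)$ with $F$ finite and all $a_\bb\ne0$. If
$gx\in\hA[m,n]$, then $g\bb\in\hB[m,n]$ for every $\bb\in F$. The set $\hB[m,n]$
has only finitely many elements of bounded size, so Proposition~\ref{prop:size}
leaves finitely many possibilities for $(g\bb)_{\bb\in F}$. Hence there are finitely
many possibilities for $gx$.

Let $\mathcal W$ be as in Proposition~\ref{prop:convex}, so that $1\in\mathcal W$.
For $g\in\mathcal W$, the intervals $[1\wedge g,1]$ and $[1\wedge g,g]$ lie in
$\mathcal W$. They contain a path from $1$ to $g$ in the Cayley graph of $\Br$. The
map $g'\mapsto g'^{-1}x$ sends it to a path from $x$ to $g^{-1}x$ in $\Gamma[m,n]$.

Given two elements of $\hA$, choose $m,n$ such that both lie in $\hA[m,n]$. The
action of $r_i^{\pm1}$ is computable from its formulas on the generators. Equality
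and membership in $\hA[m,n]$ are decided by expanding in ordered products of PBW
monomials of the $\hA[k]$. We can therefore list the connected component of the
first element, and the search ends because the component is finite.
\end{proof}

\subsection{Stabilizers}

\begin{theorem}\label{thm:stab}
Let $x\in\hA$, and let $\Br_x$ be its stabilizer.
\begin{enumerate}[{\rm(i)}]
\item The group $\Br_x$ has a finite classifying space of dimension at most $|I|$,
which can be computed from $x$. In particular, $\Br_x$ has a computable finite
presentation.
\item The group $\Br_x$ is biautomatic and undistorted in $\Br$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $m,n$ with $x\in\hA[m,n]$, and let $\mathcal W$ be as in
Proposition~\ref{prop:convex}. The group $\Br_x$ acts on $\mathcal W$ by left
multiplication, and $g\mapsto g^{-1}x$ identifies $\Br_x\backslash\mathcal W$ with
$\Br x\cap\hA[m,n]$. This set is finite by Theorem~\ref{thm:orbit}.

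\smallskip\noindent
(i) The universal cover of the Salvetti complex of $\Br$ (\cite{Sal94}) is a regular
cell complex. It has a cell $(g,J)$ of dimension $|J|$ for each $g\in\Br$ and
$J\subset I$, whose vertex set is $[g\Delta_J^{-1},g]$. The faces of $(g,J)$
containing the vertex $g$ are the $(g,J')$ with $J'\subset J$. For
$\mathcal V\subset\Br$, let $Y(\mathcal V)$ be the subcomplex of cells whose vertices
all lie in $\mathcal V$. Then $\Br_x$ acts freely on the cells of $Y(\mathcal W)$,
with finitely many orbits.

Let us show that $Y(\mathcal W)$ is contractible. By
Proposition~\ref{prop:convex}, each finite subcomplex lies in $Y([e,f])$ for some
interval $[e,f]\subset\mathcal W$. For $g\in[e,f]$, set
$J_g=\{i\mid gr_i^{-1}\ge e\}$. By \eqref{eq:meet}, the cell $(g,J)$ lies in
$Y([e,f])$ if and only if $J\subset J_g$. If $g\ne e$, choose $i\in J_g$ and pair
$(g,J)$ with $(g,J\cup\{i\})$ for all $J\subset J_g\setminus\{i\}$. Remove these
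pairs in decreasing order of $\ell(g)$, and for each $g$ in decreasing order of
$|J|$. This is a sequence of elementary collapses of $Y([e,f])$ onto the vertex $e$.

Hence $\Br_x\backslash Y(\mathcal W)$ is a finite classifying space. Its cells are
the pairs $(y,J)$ with $y\in\Br x\cap\hA[m,n]$ and $\Delta_Jy\in\hA[m,n]$, and its
attaching maps are those of the Salvetti complex. It is therefore computable by
Theorem~\ref{thm:orbit}.

\smallskip\noindent
(ii) The symmetric Garside normal forms give a biautomatic structure on $\Br$
(\cite{Ch95}). The normal form of $g$ is a reduced fraction of two positive braids,
so its prefixes lie in $[1\wedge g,1\vee g]$. If $g\in\Br_x$, then this interval is
contained in $\mathcal W$, which lies within bounded distance of $\Br_x$. Thus
$\Br_x$ is quasiconvex for this structure. Such a subgroup is biautomatic and
undistorted (\cite{GS91}).
\end{proof}

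The same proofs apply to finite tuples of elements of $\hA$.

\begin{example}
Let $\g=\mathfrak{sl}_3$ and $x=f_{1,0}$. The component of $x$ in $\Gamma[0,0]$ is
the cycle
\[
f_{1,0}\xrightarrow{\ r_2\ }r_2f_{1,0}\xrightarrow{\ r_1\ }f_{2,0}
\xrightarrow{\ r_1\ }r_1f_{2,0}\xrightarrow{\ r_2\ }f_{1,0},
\]
and there are no $2$-cells. Hence $\Br_x$ is the infinite cyclic group generated by
$r_2r_1^2r_2$.
\end{example}

\subsection{Simple modules with prescribed invariants}
Assume that $\g$ is simply-laced, and fix a complete duality datum $\dd$. The group
$\Br\times\langle\overline\dd\rangle$ acts on the simple modules of $\mathscr C$
through $\cL_\dd$. The next proposition is the analogue of the theorem of Hara and
Wemyss \cite{HW} on cohomological amplitude, and its proof follows theirs.

\begin{proposition}\label{prop:width}
Let $M=\cL_\dd(\bb)$ be a non-trivial simple module. The least width of an element
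of $\Br\bb$ equals $\max\{k\ge1\mid\de(M,\D^kM)\ne0\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:relabel} and a shift, we may assume that $\bb\in\hB[1-w,0]$ has the
least width $w$ in its orbit. By \eqref{eq:far}, we have $\de(M,\D^kM)=0$ for $k>w$.

Suppose that $\de(M,\D^wM)=0$. Choose $i$ with $\ep_i(b_0)>0$. Then
$\ep_i^*(b_{1-w})=0$ by Lemma~\ref{lem:product}. Hence $r_i^{-1}\bb$ is another
label of $M$ in $\hB[1-w,0]$, with $0$-th layer $\Sigma_i^*(b_0)$. This layer is
non-trivial by the minimality of $w$, so the step can be repeated indefinitely. This
contradicts Lemma~\ref{lem:descent}.
\end{proof}

\begin{theorem}\label{thm:modules}
Let $(d_k)_{k\in\Z}$ be a finitely supported sequence of non-negative integers. The
simple modules $M$ of $\mathscr C$ with $\de(M,\D^kM)=d_k$ for all $k$ lie in
finitely many orbits of $\Br\times\langle\overline\dd\rangle$.
\end{theorem}

\begin{proof}
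Choose $w\ge1$ such that $d_k=0$ for $k>w$, and let $M=\cL_\dd(\bb)$ be such a
module. By Proposition~\ref{prop:width}, the orbit of $\bb$ contains an element
$\bb'\in\hB[1-w,0]$. Up to duality, $\bb'$ is a label of $M$ for some complete
duality datum. Hence $c_w|\bb'|^2\le\sum_kd_k$ by Theorem~\ref{thm:quadratic}. Only
finitely many elements of $\hB[1-w,0]$ satisfy this inequality.
\end{proof}

\begin{remark}\label{rem:infinite}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra which is not of
finite type. Every positive real root is the weight, up to sign, of a root vector in
$\hA[0]$ lying in the orbit of some $f_{i,0}$. Hence some orbit meets $\hA[0]$ in an
infinite set, and Theorem~\ref{thm:orbit} fails as stated. We do not know whether
the orbit problem is decidable, or whether the stabilizers are finitely generated,
in this case.
\end{remark}

\begin{thebibliography}{KKOP24B}

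\bibitem[BDL]{BDL} A.~Bapat, A.~Deopurkar and A.~M.~Licata, \emph{Spherical objects
and stability conditions on $2$-CY quiver categories}, Math. Z. \textbf{303} (2023).

\bibitem[BT11]{BT11} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian
singularities}, Math. Ann. \textbf{351} (2011).

\bibitem[BS72]{BS72} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und
Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972).

\bibitem[Ch95]{Ch95} R.~Charney, \emph{Geodesic automation and growth functions for
Artin groups of finite type}, Math. Ann. \textbf{301} (1995).

\bibitem[Del72]{Del72} P.~Deligne, \emph{Les immeubles des groupes de tresses
g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972).

\bibitem[EM94]{EM94} E.~A.~El-Rifai and H.~R.~Morton, \emph{Algorithms for positive
braids}, Quart. J. Math. \textbf{45} (1994).

\bibitem[GS91]{GS91} S.~M.~Gersten and H.~B.~Short, \emph{Rational subgroups of
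biautomatic groups}, Ann. of Math. \textbf{134} (1991).

\bibitem[HW]{HW} W.~Hara and M.~Wemyss, \emph{Spherical and semibrick
classifications}, arXiv preprint (2022).

\bibitem[HL15]{HL15} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings
and derived Hall algebras}, J. reine angew. Math. \textbf{701} (2015).

\bibitem[K95]{K95} M.~Kashiwara, \emph{On crystal bases}, CMS Conf. Proc.
\textbf{16} (1995).

\bibitem[K96]{K96} M.~Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math.
\textbf{194} (1996).

\bibitem[KKOP20]{KKOP20} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal
categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem[KKOP21]{KKOP21} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Braid
group action on the module category of quantum affine algebras}, Proc. Japan Acad.
Ser. A \textbf{97} (2021).

\bibitem[KKOP24P]{KKOP24P} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{PBW
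theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[KKOP24G]{KKOP24G} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Global
bases for bosonic extensions of quantum unipotent coordinate rings}, arXiv preprint
(2024).

\bibitem[KKOP24B]{KKOP24B} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Braid
symmetries on bosonic extensions}, arXiv preprint (2024).

\bibitem[KP22]{KP22} M.~Kashiwara and E.~Park, \emph{Categorical crystals for quantum
affine algebras}, J. reine angew. Math. \textbf{792} (2022).

\bibitem[Mc75]{Mc75} J.~McCool, \emph{Some finitely presented subgroups of the
automorphism group of a free group}, J. Algebra \textbf{35} (1975).

\bibitem[Park23]{Park23} E.~Park, \emph{Braid group action on extended crystals},
Adv. Math. \textbf{429} (2023).

\bibitem[Sa94]{Saito94} Y.~Saito, \emph{PBW basis of quantized universal enveloping
algebras}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

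\bibitem[Sal94]{Sal94} M.~Salvetti, \emph{The homotopy type of Artin groups}, Math.
Res. Lett. \textbf{1} (1994).

\bibitem[Wh36]{Wh36} J.~H.~C.~Whitehead, \emph{On equivalent sets of elements in a
free group}, Ann. of Math. \textbf{37} (1936).

\end{thebibliography}
\end{document}
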